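\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1]{\par\medskip(\textit{Proof of #1.})}{\hfill$\square$\par\medskip}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[The order of magnitude of multiple zeta-functions]
{The order of magnitude of Euler-Zagier multiple zeta-functions and the Lindel\"of hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of the Euler-Zagier multiple zeta-function of any depth $r$, with arbitrary fixed real parts. When the imaginary parts are comparable, we prove that its maximal order is, up to logarithms, a product of $r$ maximal orders of the Riemann zeta-function, taken at certain averages of the real parts. When the imaginary parts are arbitrary positive powers of a large parameter, we find the exact exponent of the root mean square. The maximum has the same exponent in all cases if and only if the classical Lindel\"of hypothesis is true. The proofs combine a reduction of the number of variables with a separation of the variables by Fourier integrals.
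\end{abstract}

\maketitle

\section{Introduction and the statement of results}\label{sec1}

Let $s_j=\sigma_j+it_j$ $(1\le j\le r)$ be complex variables, and write $\bs=(s_1,\ldots,s_r)=\bsig+i\bt$. The multiple zeta-function of Euler-Zagier type is the series
\begin{equation}\label{def}
\zeta_r(\bs)=\sum_{0<n_1<\cdots<n_r}n_1^{-s_1}\cdots n_r^{-s_r},
\end{equation}
which converges absolutely when all $\sigma_j>1$. For an interval of indices $B=[a,b]$ we put $s(B)=s(a,b)=s_a+\cdots+s_b$, and similarly for $\sigma$ and $t$. Akiyama, Egami and Tanigawa \cite{AET} and Zhao \cite{Zha} proved that $\zeta_r$ is meromorphic on $\mathbb{C}^r$, and holomorphic wherever none of the sums $s(j,r)$ is an integer.

The growth of $\zeta=\zeta_1$ is measured by the Lindel\"of function $\mu(\sigma)$, the infimum of those $c$ for which $\zeta(\sigma+it)\ll t^c$ as $t\to\infty$. It is convex, and
\[
\mu(\sigma)\ge\lambda(\sigma):=\max\{0,1/2-\sigma\},
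\]
with equality for $\sigma\notin(0,1)$. Here $\lambda(\sigma)$ is the exponent of the root mean square of $\zeta(\sigma+it)$. The Lindel\"of hypothesis says that $\mu=\lambda$, or equivalently that $\mu(1/2)=0$. Bourgain \cite{Bou} proved that $\mu(1/2)\le 13/84$.

Upper bounds for $\zeta_r$ with general $r$ were obtained by Ishikawa and Matsumoto \cite{IM}, who used Mellin-Barnes integrals. Kiuchi and Tanigawa \cite{KT06}, \cite{KT08} improved them for $r=2,3$. They conjectured in \cite{KT06} that, in the critical strip with $|t_1|\asymp|t_2|$, the function $\zeta_2$ admits essentially the exponent $\mu(\sigma_1)+\mu(\sigma_2)$. Banerjee, Minamide and Tanigawa \cite{BMT} answered this conjecture affirmatively by means of Perron's formula.

It has been less clear what the true order should be. Nakamura and Pa\'nkowski \cite{NP} formulated a Lindel\"of hypothesis on the diagonal $s_1=\cdots=s_r=1/2+it$. There $\zeta_r$ is a polynomial in values of $\zeta$, and their hypothesis is equivalent to the classical one. Off the diagonal, Kiuchi, Tanigawa and Zhai \cite{KTZ} found that $|\zeta_2(1/2+it_1,1/2+it_2)|$ can exceed $t_1^{1/3}$ when $t_2$ is much smaller than $t_1$. Matsumoto and Tsumura \cite{MT} proposed another hypothesis for $\zeta_2$, with $s_1$ fixed. They pointed out the problem of finding the correct analogue of the Lindel\"of hypothesis, and left undecided whether $\sigma_1+\sigma_2=1$ or $\sigma_1+\sigma_2=3/2$ should be regarded as critical. Mean values in several ranges were studied afterwards (Ikeda, Matsuoka and Nagata \cite{IMN}, Kiuchi and Minamide \cite{KM}, Onozuka \cite{Ono}).

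In this paper we find such an analogue for every $r$ and every $\bsig\in\mathbb{R}^r$, and prove that it is equivalent to the classical hypothesis. Throughout, $T$ is sufficiently large and $L=\log T$. Implied constants and the constants $C$ may depend on all fixed parameters, but not on $T$ or $\bt$.

We begin with comparable imaginary parts. Let $\Lambda$ be the least concave function on $[0,r]$ with $\Lambda(k)\ge\sigma_1+\cdots+\sigma_k$ for $k=0,1,\ldots,r$, and put
\[
\sigma_j^*=\Lambda(j)-\Lambda(j-1)\qquad(1\le j\le r).
\]
In statistics this sequence is called the decreasing isotonic regression of $\bsig$. If $\sigma_1\ge\cdots\ge\sigma_r$, then $\sigma_j^*=\sigma_j$. If $\sigma_1\le\cdots\le\sigma_r$, then every $\sigma_j^*$ equals $\sigma(1,r)/r$. For a compact interval $I\subset(0,\infty)$ let $TI=\{Tx\mid x\in I\}$ and
\[
\mathcal{M}(\sigma;TI)=\max_{t\in TI}|\zeta(\sigma+it)|.
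\]

\begin{theorem}\label{Main1}
Let $\bsig\in\mathbb{R}^r$, and let $I,J\subset(0,\infty)$ be compact intervals of positive length, with $I$ contained in the interior of $J$.

{\rm (i)} If $|t_j|\in TI$ and $|t(j,r)|\ge1$ for $1\le j\le r$, then
\[
\zeta_r(\bs)\ll L^{3r/2}\prod_{j=1}^r\mathcal{M}(\sigma_j^*;TJ).
\]

{\rm (ii)} Conversely,
\[
\max_{\bt\in(TJ)^r}|\zeta_r(\bs)|\gg L^{-C}\prod_{j=1}^r\mathcal{M}(\sigma_j^*;TI).
\]
\end{theorem}

\begin{corollary}\label{Cor1}
Under the assumptions of Theorem \ref{Main1} {\rm (i)}, for any $\eps>0$ we have
\[
\zeta_r(\bs)\ll T^{\mu(\sigma_1^*)+\cdots+\mu(\sigma_r^*)+\eps}
\le T^{\mu(\sigma_1)+\cdots+\mu(\sigma_r)+\eps}.
\]
If those $\sigma_j^*$ which lie in $(0,1)$ are all equal, then the exponent $\sum_j\mu(\sigma_j^*)$ is best possible, already for $\bt\in[T,2T]^r$.
\end{corollary}

These statements are unconditional. We make two comments on them.

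(i) The corollary contains the analogue of the conjecture of Kiuchi and Tanigawa in every depth. The exact exponent is $r/2$ at $\bsig=(0,\ldots,0)$, and $r\mu(1/2)\le13r/84$ at $\bsig=(1/2,\ldots,1/2)$.

(ii) The exponent $\sum_j\mu(\sigma_j)$ is in general not the true one, even for $r=2$. At $\bsig=(1/10,9/10)$ it is at least $2/5$, while the true exponent is $2\mu(1/2)\le13/42$.

\medskip
Section \ref{sec2} contains three lemmas, from which Theorem \ref{Main1} is deduced in Section \ref{sec3}.

In Sections \ref{sec4} and \ref{sec5} we let the imaginary parts grow at different rates. For $\btau=(\tau_1,\ldots,\tau_r)\in(\mathbb{R}_{\ge0})^r$ put
\[
T_j=T^{\tau_j},\qquad \mathcal{R}=\prod_{j=1}^r[T_j,2T_j],\qquad
\mu_r(\bsig;\btau)=\limsup_{T\to\infty}\frac{\log\max_{\bt\in\mathcal{R}}|\zeta_r(\bs)|}{\log T}.
\]
For an interval of indices $B=[a,b]$ let $|B|=b-a+1$, $\tau_B=\max_{j\in B}\tau_j$, $T_B=T^{\tau_B}$, and
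\[
d(B)=\sum_{j=a}^{b-1}\min\{\tau_{[a,j]},\tau_{[j+1,b]}\}.
\]
A \emph{division} is a partition of $\{1,\ldots,r\}$ into consecutive non-empty intervals $B_1<\cdots<B_m$, called its blocks. We define
\begin{equation}\label{lambda}
\lambda_r(\bsig;\btau)=\max\sum_{k=1}^m
\Bigl\{\Bigl(|B_k|-\frac12-\sigma(B_k)\Bigr)\alpha_k-d(B_k)\Bigr\},
\end{equation}
where the maximum is taken over all divisions and all real $\alpha_k$ satisfying
\begin{equation}\label{adm}
0\le\alpha_1\le\cdots\le\alpha_m,\qquad \alpha_k\le\tau_{B_k}\quad(1\le k\le m).
\end{equation}
Taking $m=r$ and all $\alpha_k=0$, we see that $\lambda_r\ge0$. Also $\lambda_1(\sigma;1)=\lambda(\sigma)$.

\begin{theorem}\label{Main2}
Let $\bsig\in\mathbb{R}^r$ and $\btau\in(\mathbb{R}_{>0})^r$. Then
\begin{equation}\label{ms}
\biggl(\frac1{T_1\cdots T_r}\int_{\mathcal{R}}|\zeta_r(\bs)|^2d\bt\biggr)^{1/2}
=T^{\lambda_r(\bsig;\btau)+o(1)}
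\end{equation}
as $T\to\infty$, and
\begin{equation}\label{sup}
\lambda_r(\bsig;\btau)\le\mu_r(\bsig;\btau)\le\lambda_r(\bsig;\btau)+(\tau_1+\cdots+\tau_r)\mu(1/2).
\end{equation}
The upper bounds in \eqref{ms} and \eqref{sup} also hold when some of the $\tau_j$ vanish.
\end{theorem}

In view of \eqref{ms}, the analogue of the Lindel\"of hypothesis is the assertion $\mu_r=\lambda_r$.

\begin{corollary}\label{Cor2}
The following statements are equivalent.

{\rm (a)} The Lindel\"of hypothesis for $\zeta(s)$ is true.

{\rm (b)} $\mu_r(\bsig;\btau)=\lambda_r(\bsig;\btau)$ for all $r$, all $\bsig\in\mathbb{R}^r$ and all $\btau\in(\mathbb{R}_{>0})^r$.

{\rm (c)} For at least one $r$, we have $\zeta_r(1/2+it_1,\ldots,1/2+it_r)\ll T^{\eps}$ on $[T,2T]^r$ for every $\eps>0$.
\end{corollary}

Example \ref{ex} shows that the two critical lines discussed in \cite{MT} are the extreme members of one family. Note that Theorem \ref{Main1} (i) allows imaginary parts of arbitrary signs, while Theorem \ref{Main2} treats only positive ones.

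\section{Preliminaries}\label{sec2}

We often use the mean value theorem of Montgomery and Vaughan \cite{MV}: for real $V$ and $U>0$,
\begin{equation}\label{mvt}
\int_V^{V+U}\Bigl|\sum_{n\le M}a(n)n^{-it}\Bigr|^2dt=(U+O(M))\sum_{n\le M}|a(n)|^2.
\end{equation}

For an integer $N\ge2$, let $P_r(\bs;N)$ and $Q_r(\bs;N)$ be the parts of \eqref{def} with $n_r\le N$ and with $n_1>N$, respectively, and let $P_0=Q_0=1$. Classifying the terms of \eqref{def} by the number of $n_j$ not exceeding $N$, we get
\begin{equation}\label{split}
\zeta_r(\bs)=\sum_{k=0}^rP_k(s_1,\ldots,s_k;N)\,Q_{r-k}(s_{k+1},\ldots,s_r;N).
\end{equation}
By induction on $r$, this shows that $Q_r$ is meromorphic, and holomorphic wherever no $s(j,r)$ is an integer.

\begin{lemma}\label{LemTail}
Let $m\ge1$, $R>0$, and let $N$ be sufficiently large in terms of $m$ and $R$. Assume that $|\sigma_j|\le R$ and $|t(j,m)|\ge1$ for $1\le j\le m$, and that $|t_1|+\cdots+|t_m|\le N/20$. Then, uniformly for integers $l\ge0$,
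\[
Q_m(s_1,\ldots,s_{m-1},s_m+l;N)\ll_{m,R}2^lN^{-\sigma(1,m)-l}\prod_{j=1}^m\frac{N}{|t(j,m)|}.
\]
\end{lemma}

\begin{pf}{Lemma \ref{LemTail}}
We argue by induction on $m$. Write $Q(w)=Q_m(s_1,\ldots,s_{m-1},w;N)$, let $\Pi\ge1$ be the product on the right-hand side, and put
\[
a_l=2^{-l}N^{\sigma(1,m)+l}|Q(s_m+l)|.
\]
For $l\ge mR+m+1$ the series converges absolutely, and
\[
2^la_l\le\sum_{n>N}n^{m-1}(n/N)^{mR-l}\le N^m.
\]
Hence $A=\sup_la_l$ is finite, and $a_l\le1$ for $l\ge N/20$.

Let $(w)_k=w(w+1)\cdots(w+k-1)$. Summing the binomial expansion
\[
\frac{(n-1)^{1-w}-n^{1-w}}{w-1}=\sum_{k=0}^\infty\frac{(w)_k}{(k+1)!}n^{-w-k}
\]
over the last variable, we obtain the known translation formula (see \cite{MSV})
\[
\sum_{k=0}^\infty\frac{(w)_k}{(k+1)!}Q(w+k)=\frac{Q_{m-1}(s_1,\ldots,s_{m-2},s_{m-1}+w-1;N)}{w-1}.
\]
For $m=1$ the numerator on the right is to be read as $N^{1-w}$. The formula persists under analytic continuation, since $Q(w+k)=O(N^{-k})$ locally uniformly as $k\to\infty$.

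Take $w=s_m+l$ with $l\le N/20$. Then $|w|\le N/8$ and $|w-1|\ge|t_m|$. Using the induction assumption, with $2R+1$ in place of $R$, we find
\[
a_l\le C\Pi+A\sum_{k=1}^\infty\frac{(|w|)_k}{(k+1)!}\Bigl(\frac2N\Bigr)^k
\le C\Pi+\frac A2\Bigl\{\Bigl(1-\frac2N\Bigr)^{-|w|}-1\Bigr\}\le C\Pi+\frac A2.
\]
Therefore $A\le\max\{1,C\Pi+A/2\}$, and so $A\ll\Pi$.
\end{pf}

The case $m=1$ is the classical formula
\begin{equation}\label{HL}
\zeta(s)=\sum_{n\le N}n^{-s}+O(N^{1-\sigma}/|t|)\qquad(1\le|t|\le N/20).
\end{equation}
Also, \eqref{split} with $N\asymp\sum_j|t_j|$ gives, uniformly for bounded $\bsig$,
\begin{equation}\label{poly}
\zeta_r(\bs)\ll(|t_1|+\cdots+|t_r|)^C\qquad\text{if all }|t(j,r)|\ge1.
\end{equation}

For the lower bounds we need an approximation by a finite sum. Fix a smooth function $\omega$ on $[0,\infty)$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{lemma}\label{LemF}
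Fix $\bsig$ and $0<\delta<1$. Let $Y=T^b$ with a sufficiently large constant $b$, and put
\[
F(\bt)=\sum_{0<n_1<\cdots<n_r}n_1^{-s_1}\cdots n_r^{-s_r}\omega(n_r/Y).
\]
Then $F(\bt)=\zeta_r(\bs)+O(T^{-1})$ whenever $T^\delta\le t_j\le T^{1/\delta}$ for all $j$.
\end{lemma}

\begin{pf}{Lemma \ref{LemF}}
The Mellin transform $\widetilde\omega(z)=-z^{-1}\int_1^2\omega'(x)x^zdx$ decays faster than any power of $|\Im z|$ in vertical strips. Its only pole is $z=0$, with residue $1$. For a large constant $c$,
\[
F(\bt)=\frac1{2\pi i}\int_{\Re z=c}\zeta_r(s_1,\ldots,s_{r-1},s_r+z)\widetilde\omega(z)Y^zdz.
\]
Replace the segment $|\Im z|\le T^\delta/2$ by the other three sides of the rectangle $-1\le\Re z\le c$, $|\Im z|\le T^\delta/2$. In this rectangle $t(j,r)+\Im z\ge1$, so only the pole $z=0$ is crossed, and it contributes $\zeta_r(\bs)$. By \eqref{poly} the left side contributes $O(T^CY^{-1})$ with $C$ independent of $b$. This is $O(T^{-1})$ if $b\ge C+1$. The rest of the path contributes $O(T^{-1})$ by \eqref{poly} and the decay of $\widetilde\omega$.
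\end{pf}

Trivially $F(\bt)\ll T^C$ on all of $\mathbb{R}^r$. If $\phi_1,\ldots,\phi_r$ are twice continuously differentiable with compact support in $(0,Y)$, then Fourier inversion gives
\begin{equation}\label{loc}
\sum_{0<n_1<\cdots<n_r}\prod_{j=1}^rn_j^{-s_j}\phi_j(n_j)
=\int_{\mathbb{R}^r}F(\bt+\by)\prod_{j=1}^r\widehat\phi_j(y_j)\,d\by,
\end{equation}
where $\widehat\phi(y)=(2\pi)^{-1}\int_0^\infty\phi(x)x^{iy-1}dx$.

The next lemma is the key to the upper bounds. Detecting an inequality by a Fourier or Perron integral is a standard device, applied to $\zeta_2$ in \cite{BMT}. In higher depth the resulting factors are linked in a chain, and we unlink them by the Cauchy-Schwarz inequality. For an integer $N\ge3$ put
\[
W(u)=(1+|u|)^{-1}(1+|u|/N)^{-1}.
\]

\begin{lemma}\label{LemSep}
Fix $x_1,\ldots,x_m\ge0$. Let $D_j(u)=\sum_{n\le N}a_j(n)n^{-iu}$ with arbitrary complex coefficients, and put $n_{m+1}=N+1$. Then
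\[
\sum_{0<n_1<\cdots<n_m\le N}\prod_{j=1}^ma_j(n_j)\Bigl(\frac{n_j}{n_{j+1}}\Bigr)^{x_j}
\ll(\log N)^m\prod_{j=1}^m\biggl(\int_{\mathbb{R}}|D_j(u)|^2W(u)du\biggr)^{1/2}.
\]
\end{lemma}

\begin{pf}{Lemma \ref{LemSep}}
Let $S$ be the sum, and let $\ell=\log(N+1)$. For positive integers $n,n'\le N+1$, the number $\log(n'/n)$ is either non-positive or in $[1/(N+1),\ell]$. Let $\vartheta$ be the continuous function which is $1$ on the latter interval, $0$ outside $[0,\ell+1]$, and linear on the two remaining pieces. Put $\kappa_j(v)=e^{-x_jv}\vartheta(v)$. Its integral is $O(\ell)$, its total variation is $O(1)$, and that of its derivative is $O(N)$. Hence
\[
\kappa_j(v)=\int_{\mathbb{R}}k_j(y)e^{ivy}dy,\qquad
k_j(y)\ll k(y):=\min\{\ell,|y|^{-1},Ny^{-2}\}.
\]
Now $S$ is the sum of $\prod_ja_j(n_j)\kappa_j(\log(n_{j+1}/n_j))$ over all $n_1,\ldots,n_m\le N$. Thus, with $y_0=0$,
\[
S\ll\int_{\mathbb{R}^m}\prod_{j=1}^m|D_j(y_j-y_{j-1})|\prod_{j=1}^mk(y_j)\,d\by.
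\]
We have $\int k\ll\ell$. Since $k$ is even, non-increasing in $|y|$, and satisfies $k(y/2)\le4k(y)$, we also have $k*k\ll\ell k$.

Apply the Cauchy-Schwarz inequality for the measure $\prod_jk(y_j)d\by$, placing the $D_j$ with odd $j$ in one factor and those with even $j$ in the other. Within each factor, different $D_j$ involve disjoint sets of variables. So the integral containing $h$ of the $|D_j|^2$ is $\ll\ell^{m-h}\prod\int|D_j|^2k$, the product being over those $h$ indices. Therefore
\[
|S|^2\ll\ell^m\prod_{j=1}^m\int_{\mathbb{R}}|D_j(u)|^2k(u)du,
\]
and the lemma follows from $k\ll\ell W$.
\end{pf}

Finally, applying \eqref{mvt} on dyadic intervals, we obtain for $U\ge1/2$
\begin{equation}\label{far}
\int_{|u|\ge U}\Bigl|\sum_{n\le M}a(n)n^{-iu}\Bigr|^2W(u)du
\ll\Bigl(1+\frac MU\Bigr)(\log N)\sum_{n\le M}|a(n)|^2.
\end{equation}

\section{The order of magnitude for comparable imaginary parts}\label{sec3}

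This section is devoted to Theorem \ref{Main1}. Its first part follows from a more precise pointwise estimate.

\begin{lemma}\label{LemUp}
Let $\rho_1,\ldots,\rho_r$ be real numbers such that $x_k=\sum_{j\le k}(\rho_j-\sigma_j)$ is non-negative for all $k$, and $x_r=0$. Let $0<\eta\le1/2$. If $2\eta T\le|t_j|\le T/\eta$ and $|t(j,r)|\ge1$ for all $j$, then $\zeta_r(\bs)\ll L^rZ_1\cdots Z_r$, where
\[
Z_j=\biggl(LT^{2\lambda(\rho_j)}+\int_{-\eta T}^{\eta T}\frac{|\zeta(\rho_j+it_j+iu)|^2}{1+|u|}du\biggr)^{1/2}.
\]
\end{lemma}

\begin{pf}{Lemma \ref{LemUp}}
Take $N=\lceil40rT/\eta\rceil$ and $D_j(u)=\sum_{n\le N}n^{-\rho_j-it_j-iu}$. For $|u|\le\eta T$, formula \eqref{HL} gives $D_j(u)=\zeta(\rho_j+it_j+iu)+O(T^{-\rho_j})$. We cut the range $|u|>\eta T$ into intervals of length $\eta T$. On the $h$-th interval on either side we have $W\ll(h^2T)^{-1}$. So by \eqref{mvt} this range contributes $\ll\sum_{n\le N}n^{-2\rho_j}\ll LT^{2\lambda(\rho_j)}$ to $\int|D_j|^2W$. Hence $\int|D_j|^2W\ll Z_j^2$.

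Consider the $k$-th term of \eqref{split}. With $n_{k+1}=N+1$ we have
\[
\prod_{j=1}^kn_j^{-\sigma_j}=(N+1)^{x_k}\prod_{j=1}^kn_j^{-\rho_j}\Bigl(\frac{n_j}{n_{j+1}}\Bigr)^{x_j},
\]
so Lemma \ref{LemSep} gives $P_k\ll T^{x_k}L^kZ_1\cdots Z_k$.

If $|t(j,r)|<\eta T$, then $j<r$ and $|t(j+1,r)|>\eta T$, because $|t_j|\ge2\eta T$. Thus this happens for at most $(r-k)/2$ of the indices $j>k$. By Lemma \ref{LemTail} and $x_k=\sum_{j>k}(\sigma_j-\rho_j)$,
\[
T^{x_k}Q_{r-k}\ll T^{x_k}\prod_{j>k}T^{1/2-\sigma_j}=\prod_{j>k}T^{1/2-\rho_j}\le Z_{k+1}\cdots Z_r.
\]
Summing over $k$, we obtain the assertion.
\end{pf}

For $\rho_j=\sigma_j^*$ we have $x_k=\Lambda(k)-(\sigma_1+\cdots+\sigma_k)\ge0$. The least concave majorant touches the given points at its end points and at its corners. Thus $x_0=x_r=0$, and $x_k=0$ whenever $\sigma_k^*\ne\sigma_{k+1}^*$. Partial summation now shows that, for any function $g$,
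\begin{equation}\label{orth}
\sum_{j=1}^rg(\sigma_j^*)(\sigma_j-\sigma_j^*)=\sum_{k=1}^{r-1}x_k\bigl(g(\sigma_{k+1}^*)-g(\sigma_k^*)\bigr)=0.
\end{equation}
We also note that the classical mean square formulas \cite[Theorems 7.2 and 7.3]{Tit} and the functional equation give, for any fixed interval $I$ as above,
\begin{equation}\label{triv}
\mathcal{M}(\rho;TI)\gg T^{\lambda(\rho)}\qquad(\rho\in\mathbb{R}).
\end{equation}

\begin{pf}{Theorem \ref{Main1}}
Choose $0<\eta\le1/2$ such that $I\subset[2\eta,1/\eta]$ and $I+[-\eta,\eta]\subset J$. Then (i) follows from Lemma \ref{LemUp} with $\rho_j=\sigma_j^*$, together with \eqref{triv}.

To prove (ii), we first pass from $\zeta$ to finite sums. Let $V_l$ be the maximum of $|\sum_{n\in\mathcal{K}}n^{-it}|$ over $t\in TI$ and intervals of integers $\mathcal{K}\subset[2^l,2^{l+1})$. Let $l^+$ be the largest integer with $2^{l^++1}\le T/L^2$, and let $l^-$ be the least integer with $2^{l^-/2-1}\ge2r$. By \eqref{mvt} we have $V_l\ge2^{l/2-1}$ for $0\le l\le l^+$. If $l>l^+$ and $2^l\ll T$, the second derivative test \cite[Theorem 5.9]{Tit} gives
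\[
V_l\ll T^{1/2}+2^lT^{-1/2}\ll LV_{l^+}.
\]
Hence, by \eqref{HL} with $N\asymp T$ and partial summation,
\begin{equation}\label{MV}
\mathcal{M}(\rho;TI)\ll T^{-\rho}+\sum_{1\le2^l\le N}2^{-l\rho}V_l\ll L^C\max_{l^-\le l\le l^+}2^{-l\rho}V_l.
\end{equation}
Let $l(\rho)$ be the least $l$ attaining the last maximum. Multiplying the inequalities which express the maximality of $l(\rho)$ and of $l(\rho')$, we get $(l(\rho')-l(\rho))(\rho-\rho')\ge0$. Since $\sigma_1^*\ge\cdots\ge\sigma_r^*$, the numbers $l_j=l(\sigma_j^*)$ satisfy $l_1\le\cdots\le l_r$. Moreover $\sum_jl_j\sigma_j=\sum_jl_j\sigma_j^*$ by \eqref{orth}.

Suppose that a value $l$ occurs $h$ times among the $l_j$. Take $t$ and $\mathcal{K}$ attaining $V_l$, and multiply the sum by a number of modulus $1$ so that it becomes positive. The real parts of its partial sums go from $0$ to $V_l$ in steps of size at most $1$. Cut $\mathcal{K}$ where they first reach $V_l/h,\ldots,(h-1)V_l/h$. The sum over each of the $h$ pieces has modulus at least $V_l/h-1\ge V_l/(2r)$. Doing this for every such $l$, we obtain intervals $\mathcal{K}_1<\cdots<\mathcal{K}_r$ and a point $\bt\in(TI)^r$ with
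\begin{equation}\label{pieces}
\mathcal{K}_j\subset[2^{l_j},2^{l_j+1}),\qquad\Bigl|\sum_{n\in\mathcal{K}_j}n^{-it_j}\Bigr|\ge\frac{V_{l_j}}{2r}.
\end{equation}

Next we extract the product of these sums from $\zeta_r$. Put $\Delta=L^2/(2T)$ and $\nu=\lceil L\rceil$, and let $p_j,q_j$ be the end points of $\mathcal{K}_j$. Let $\chi_j$ be the characteristic function of $[\log p_j-\Delta,\log q_j+\Delta]$, convolved $\nu$ times with the uniform probability density on $[-\Delta/\nu,\Delta/\nu]$. The logarithms of distinct positive integers up to $T/L^2$ differ by at least $2\Delta$. Hence $\chi_j(\log n)$ is $1$ for $n\in\mathcal{K}_j$, and $0$ for all other positive integers $n$. For $\phi_j(x)=x^{\sigma_j}\chi_j(\log x)$ and $z=\sigma_j+iy$ we have
\begin{align*}
\widehat\phi_j(y)&=\frac1{2\pi}\Bigl(\frac{\sinh(z\Delta/\nu)}{z\Delta/\nu}\Bigr)^\nu\int_{\log p_j-\Delta}^{\log q_j+\Delta}e^{zv}dv\\
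&\ll\frac{2^{l_j\sigma_j}}{1+|y|}\min\Bigl\{1,\Bigl(\frac{2\nu}{\Delta|y|}\Bigr)^\nu\Bigr\}.
\end{align*}
At $|y|=\eta T$ the quotient $2\nu/(\Delta|y|)$ is $O(1/L)$. So the integral of $|\widehat\phi_j|$ over $|y|\ge\eta T$ is $O(T^{-A})$ for every $A$, while its integral over $\mathbb{R}$ is $O(2^{l_j\sigma_j}L)$.

Let $H$ be the left-hand side of (ii). If all $|y_j|\le\eta T$, then $\bt+\by\in(TJ)^r$, and $|F(\bt+\by)|\le H+O(T^{-1})$ by Lemma \ref{LemF}. The left-hand side of \eqref{loc} is the product of the sums in \eqref{pieces}. Therefore
\[
\prod_{j=1}^r2^{-l_j\sigma_j^*}V_{l_j}=\prod_{j=1}^r2^{-l_j\sigma_j}V_{l_j}\ll L^r(H+T^{-1}).
\]
Each factor on the left is $\gg1$, as we see by comparing it with the term $l=l^-$ in \eqref{MV}. So $T^{-1}$ may be omitted, and (ii) follows from \eqref{MV}.
\end{pf}

\begin{pf}{Corollary \ref{Cor1}}
The first estimate is immediate from Theorem \ref{Main1} (i). If $g$ is the right derivative of the convex function $\mu$, then $\mu(\sigma_j)\ge\mu(\sigma_j^*)+g(\sigma_j^*)(\sigma_j-\sigma_j^*)$, and \eqref{orth} gives the second one.

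For the last assertion we use Theorem \ref{Main1} (ii) with $I=[4/3,5/3]$ and $J=[1,2]$. By \eqref{triv}, each factor with $\sigma_j^*\notin(0,1)$ is $\gg T^{\mu(\sigma_j^*)}$ for all large $T$. The other factors coincide, and exceed $T^{\mu(\sigma_j^*)-\eps}$ for arbitrarily large $T$.
\end{pf}

\begin{remark}
Lemma \ref{LemUp} also transfers moment estimates. For instance, take $\rho_j=\sigma_j=\eta=1/2$. The Cauchy-Schwarz inequality and the bound $\int_0^T|\zeta(1/2+it)|^4dt\ll TL^4$ give $\int_T^{2T}Z_j^4dt_j\ll TL^6$. Hence
\[
\int_{[T,2T]^r}|\zeta_r(1/2+it_1,\ldots,1/2+it_r)|^4d\bt\ll T^rL^{10r}.
\]
\end{remark}

\section{The upper bounds for imaginary parts of different sizes}\label{sec4}

In this section $\btau\in(\mathbb{R}_{\ge0})^r$ and $0<\eps<1$ are fixed. Here and in the next section, the constants in exponents $O(\eps)$ depend only on $r$, $\bsig$ and $\btau$. We first reduce $\zeta_r$ to finite sums in which no variable is much larger than the corresponding imaginary part.

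\begin{lemma}\label{LemRed}
For $\bt\in\mathcal{R}$, the value $\zeta_r(\bs)$ is, up to an error $O(1)$, the sum of a bounded number of expressions
\begin{equation}\label{form}
c(\bt)\sum_{\substack{n_1<\cdots<n_m\\ n_k\in\mathcal{I}_k}}\prod_{k=1}^mg_k(n_k)\,n_k^{|B_k|-1-s(B_k)}.
\end{equation}
Here $B_1<\cdots<B_m$ is a division, $\mathcal{I}_k$ is an interval of positive integers, and $g_k(n)=\gamma_kn^{-e_k}$ with $\gamma_k>0$ and a bounded integer $e_k\ge0$, such that $g_k\le1$ on $\mathcal{I}_k$. These data do not depend on $\bt$, and
\begin{equation}\label{size}
\max\mathcal{I}_k\ll T_{B_k}T^\eps,\qquad c(\bt)\ll T^{r\eps-d(B_1)-\cdots-d(B_m)}.
\end{equation}
\end{lemma}

We eliminate variables by the Euler-Maclaurin formula, as was done for the last variable in \cite{AET}. The bound for $c(\bt)$ depends on the order of elimination.

\begin{pf}{Lemma \ref{LemRed}}
Consider expressions \eqref{form} without requiring \eqref{size}. Call the variable $n_k$ \emph{short} if $\max\mathcal{I}_k\ll T_{B_k}T^\eps$. Call it \emph{long} if $\mathcal{I}_k=[X,\infty)$ for an integer $X$ with $T_{B_k}T^\eps\le X\ll T_{B_k}T^\eps$. Infinite sums are understood by analytic continuation in $\bs$. They are holomorphic when all $t_j>0$, because splitting as in \eqref{split}, at an $N$ beyond all finite end points, expresses them by finite sums and the functions $Q_h$.

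Cutting the range of each $n_j$ in \eqref{def} at $\lceil T_jT^\eps\rceil$, we write $\zeta_r$ as a sum of $2^r$ such expressions, with $c=1$, $g_k=1$, and all variables short or long.

For a positive integer $x$ put $E(w,x)=\zeta(w)-\sum_{n\le x}n^{-w}$ and $E^*(w,x)=E(w,x)+x^{-w}$. By the Euler-Maclaurin formula, each of them has the form
\begin{equation}\label{EM}
\frac{x^{1-w}}{w-1}+\sum_{h=1}^Kp_h(w)x^{1-w-h}+R_K(w,x),
\end{equation}
where $p_h$ is a polynomial of degree at most $h-1$. For $\Re w\ge2-K$ the remainder is holomorphic in $w$ and is $O_K((1+|w|)^Kx^{1-\Re w-K})$. We take a large constant $K$.

Let $n$ be a long variable, with block $B$, range $[X,\infty)$ and weight $g(n)=\gamma n^{-e}$. Its factor in \eqref{form} is $\gamma n^{-w}$, where $w=s(B)-|B|+1+e$, and we have $|w-1|\asymp1+|w|\asymp T_B$. If $p<q$ are the neighbouring variables, then
\begin{equation}\label{elim}
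\sum_{\substack{p<n<q\\ n\ge X}}n^{-w}=E(w,p)\mathbf{1}_{p\ge X}-E^*(w,q)\mathbf{1}_{q>X}+E^*(w,X)\mathbf{1}_{p<X<q}.
\end{equation}
For the first variable we put $p=0$ and omit the first term. For the last variable we put $q=\infty$ and omit the second term, the identity being valid initially for large real parts.

Insert \eqref{EM} into the first two terms of \eqref{elim}. After multiplication by $\gamma$, each main term takes the form
\[
c'\,g(x)(T_B/x)^h\,x^{|B|-s(B)},\qquad x\in\{p,q\},\quad0\le h\le K,
\]
where $c'\ll T_B^{-1}$ is independent of $x$, and $x\ge X\ge T_B$. Thus we obtain an expression \eqref{form} in which $B$ is joined to the block of a neighbour, and $c$ is multiplied by $O(T_B^{-1})$. The neighbour stays short if it was short, and long if it was long. In the third term of \eqref{elim} we keep $n$ as a short variable with range $\{X\}$. Then $c$ is multiplied by $X^wE^*(w,X)$, which is $O(T^\eps)$ by \eqref{EM} if $K$ is large. In every case the number of long variables drops by one.

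We apply this step according to the following rule.

(I) As long as the last variable is long, eliminate it.

(II) Once the last variable is short, eliminate a long variable for which $T_B$ is largest, until no long variable remains.

There are at most $r$ steps. After multiplication by $\gamma$, the remainder in \eqref{EM} is $O(x^C(T_B/x)^K)$, and the factor of any other variable $n_k$ is at most $n_k^C$ in modulus, with $C$ independent of $K$. In (I), $x$ is the largest remaining variable. So for large $K$ the sum of the remainders converges absolutely and locally uniformly, at the given real parts and at all larger ones. This justifies the analytic continuation of the step. In (II) all variables are $O(T^{1+\max\tau_j})$. In both cases the remainders contribute $O(T^{C-K\eps})$ with $C$ independent of $K$, which is $O(1)$ for large $K$.

It remains to bound $c(\bt)$. Let $[a,b]$ be a block of a final expression, and let $a\le j<b$. The indices $j$ and $j+1$ were joined at exactly one step, by the elimination of some block $B$, and this step contributed $O(T_B^{-1})$. Each step joins at most one such pair. So it suffices to show that
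\begin{equation}\label{cut}
\tau_B\ge\min\{\tau_{[a,j]},\tau_{[j+1,b]}\}.
\end{equation}
If the step belongs to (I), then $B=[j+1,r]=[j+1,b]$, and \eqref{cut} is clear. Suppose that it belongs to (II), and consider the blocks just before the step. Two short blocks are never joined, so $[a,b]$ contains at most one of the blocks that are short at this moment. Hence one of $[a,j]$ and $[j+1,b]$ is a union of blocks that are long at this moment. Now \eqref{cut} follows from the maximality of $T_B$.
\end{pf}

We also need the standard estimate
\begin{equation}\label{zs}
\sum_{n\le x}n^{-iv}\ll\Bigl(x^{1/2}+\frac xv\Bigr)v^{\mu(1/2)+\eps}\log(2x)\qquad(x\ge1,\ v\ge1/2).
\end{equation}
It is trivial for $v\le2$. For $v>2$ we may assume $x\in\mathbb{Z}+1/2$. By Perron's formula \cite[Lemma 3.12]{Tit}, the sum is the integral of $\zeta(z+iv)x^z/(2\pi iz)$ over the segment $\Re z=1+1/\log(2x)$, $|\Im z|\le v/2$, with an error $O(xv^{-1}\log(2x))$. Moving this segment to $\Re z=1/2$ gives \eqref{zs}.

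\begin{pf}{the upper bounds in Theorem \ref{Main2}}
Split each sum \eqref{form} into $O(L^r)$ parts $N_k\le n_k<2N_k$, where $N_1\le\cdots\le N_m$ are powers of $2$ and $1\le N_k\ll T_{B_k}T^\eps$. Fix one part, and put
\[
D_k(v)=\sum_{\substack{N_k\le n<2N_k\\ n\in\mathcal{I}_k}}g_k(n)n^{|B_k|-1-\sigma(B_k)-iv},\qquad
\Omega_k=N_k^{|B_k|-1/2-\sigma(B_k)}.
\]
The sum of the squares of the coefficients of $D_k$ is $O(\Omega_k^2)$. The numbers $\alpha_k=\max\{0,(\log N_k)/L-2\eps\}$ satisfy \eqref{adm}. So \eqref{size} and \eqref{lambda} give
\[
c(\bt)\,\Omega_1\cdots\Omega_m\ll T^{\lambda_r(\bsig;\btau)+O(\eps)}.
\]
Apply Lemma \ref{LemSep} with all $x_j=0$ and $N=\lceil T^{2+\max\tau_j}\rceil$. The part under consideration is
\begin{equation}\label{part}
\ll T^{\lambda_r(\bsig;\btau)+O(\eps)}\prod_{k=1}^m\mathcal{J}_k^{1/2},\qquad
\mathcal{J}_k=\Omega_k^{-2}\int_{\mathbb{R}}|D_k(t(B_k)+u)|^2W(u)du.
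\end{equation}

The $\mathcal{J}_k$ depend on disjoint sets of the variables $t_j$. Average $\mathcal{J}_k$ first over one $t_j$ with $j\in B_k$ and $\tau_j=\tau_{B_k}$. By \eqref{mvt} the average is $O(T^\eps L)$. This proves the upper bound in \eqref{ms}.

Now fix $\bt\in\mathcal{R}$. By \eqref{far}, the range $|u|\ge T_{B_k}/2$ contributes $O(T^\eps L)$ to $\mathcal{J}_k$. In the remaining range we have $T_{B_k}/2\le t(B_k)+u\ll T_{B_k}$, so \eqref{zs} and partial summation give $D_k(t(B_k)+u)\ll\Omega_kT_{B_k}^{\mu(1/2)}T^{O(\eps)}$. Hence $\mathcal{J}_k^{1/2}\ll T_{B_k}^{\mu(1/2)}T^{O(\eps)}$. Since $\sum_k\tau_{B_k}\le\sum_j\tau_j$, the upper bound in \eqref{sup} follows from \eqref{part}.
\end{pf}

\section{The lower bounds for imaginary parts of different sizes}\label{sec5}

We now assume that all $\tau_j>0$. We shall insert into \eqref{loc} weights for which the sums over all variables but one in each block telescope.

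\begin{pf}{the lower bounds in Theorem \ref{Main2}}
It is enough to treat \eqref{ms}; let $H$ be its left-hand side. Take a division and numbers $\alpha_k$ attaining the maximum \eqref{lambda}, and choose $c_k\in B_k$ with $\tau_{c_k}=\tau_{B_k}$.

We claim that $\tau_j<\alpha_k$ for all $j\in B_k\setminus\{c_k\}$. If this fails for some $j$, cut $B_k$ between $j$ and $c_k$ into blocks $B'$ and $B''$, and attach $\alpha_k$ to both. Since $\min\{\tau_{B'},\tau_{B''}\}\ge\tau_j\ge\alpha_k$, the conditions \eqref{adm} still hold. Moreover $d(B_k)\ge d(B')+d(B'')+\tau_j$. So the sum in \eqref{lambda} increases by at least $\tau_j-\alpha_k/2>0$, a contradiction.

For small $\eps>0$, the numbers $\beta_k=(1-\eps)\alpha_k+k\eps^2$ therefore satisfy
\begin{equation}\label{beta}
0<\beta_1<\cdots<\beta_m,\qquad\beta_k<\tau_{c_k},\qquad\tau_j<\beta_k\quad(j\in B_k\setminus\{c_k\}).
\end{equation}
Put $N_k=T^{\beta_k}$. Fix smooth functions $\psi_0,\ldots,\psi_r$ on $\mathbb{R}$ with compact support in $(0,\infty)$, such that $\psi_0=1$ on $[1,2]$ and $\psi_{h+1}=1$ on a neighbourhood of the support of $\psi_h$.

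Let $\bt\in\mathcal{R}'=\prod_j[4T_j/3,5T_j/3]$. For a block $B_k=[a,b]$, write $c=c_k$ and $N=N_k$, and define
\[
f_j(x)=\begin{cases}
(1+1/x)^{-it(a,j)}\psi_{c-j}((x+1)/N)-\psi_{c-j}(x/N)&(a\le j<c),\\
\psi_0(x/N)&(j=c),\\
(1-1/x)^{-it(j,b)}\psi_{j-c}((x-1)/N)-\psi_{j-c}(x/N)&(c<j\le b).
\end{cases}
\]
These functions are supported in $x\asymp N$. For positive integers $p,q$ we have the telescoping identities
\begin{align*}
\sum_{0<n<q}n^{-it(a,j)}f_j(n)&=q^{-it(a,j)}\psi_{c-j}(q/N)\qquad(a\le j<c),\\
\sum_{n>p}n^{-it(j,b)}f_j(n)&=p^{-it(j,b)}\psi_{j-c}(p/N)\qquad(c<j\le b).
\end{align*}
For large $T$, the last factor in the first line equals $1$ if $f_{j+1}(q)\ne0$, and that in the second line equals $1$ if $f_{j-1}(p)\ne0$. Since $N_{k+1}/N_k\to\infty$, the inequalities between variables of different blocks hold automatically on the supports. Summing in each block from both ends towards $c$, we obtain
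\begin{equation}\label{G}
G(\bt):=\sum_{0<n_1<\cdots<n_r}\prod_{j=1}^rn_j^{-it_j}f_j(n_j)=\prod_{k=1}^m\sum_{n\ge1}\psi_0(n/N_k)n^{-it(B_k)}.
\end{equation}
We have $N_k=o(T_{c_k})$ by \eqref{beta}. Applying \eqref{mvt} to each $t_{c_k}$, we see that the root mean square of $G$ over $\mathcal{R}'$ is $\gg(N_1\cdots N_m)^{1/2}$.

On the other hand, let $\theta_j=t(a,j)$ for $a\le j<c$, and $\theta_j=t(j,b)$ for $c<j\le b$. Then $1\le\theta_j\le N$ by \eqref{beta}. Hence $\xi\mapsto f_j(N\xi)$ is supported in a fixed compact subset of $(0,\infty)$, and this function and each of its derivatives are $O(\theta_j/N)$. Since $\tau_c=\tau_{B_k}$, the product of the $\theta_j$ over $j\in B_k\setminus\{c\}$ is $\asymp T^{d(B_k)}$. Put $\phi_j(x)=x^{\sigma_j}f_j(x)$. Integration by parts shows that, for every $A$ and uniformly for $\bt\in\mathcal{R}'$,
\[
\prod_{j=1}^r\widehat\phi_j(y_j)\ll\Xi\prod_{j=1}^r(1+|y_j|)^{-A},\qquad
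\Xi=\prod_{k=1}^mN_k^{\sigma(B_k)-|B_k|+1}T^{d(B_k)}.
\]
Now express $G(\bt)$ by \eqref{loc}. If all $|y_j|\le T_j/3$, then $\bt+\by\in\mathcal{R}$, and Lemma \ref{LemF} applies. The other $\by$ contribute $O(\Xi T^{-1})$ when $A$ is large, because all $\tau_j>0$. By Minkowski's integral inequality, the root mean square of $G$ over $\mathcal{R}'$ is $\ll\Xi(H+T^{-1})$.

Comparing the two estimates, we get
\[
H+T^{-1}\gg\prod_{k=1}^mN_k^{|B_k|-1/2-\sigma(B_k)}T^{-d(B_k)}=T^{\lambda_r(\bsig;\btau)+O(\eps)}.
\]
Since $\lambda_r\ge0$, the term $T^{-1}$ is negligible for small $\eps$. This finishes the proof of Theorem \ref{Main2}.
\end{pf}

\begin{pf}{Corollary \ref{Cor2}}
By \eqref{sup}, (a) implies (b). At $\bsig=(1/2,\ldots,1/2)$, the contribution of a block $B$ to \eqref{lambda} is at most
\begin{equation}\label{centre}
(|B|-1)\Bigl(\frac12\max_j\tau_j-\min_j\tau_j\Bigr).
\end{equation}
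So $\lambda_r=0$ there when $\btau=(1,\ldots,1)$, and (b) implies (c). By Corollary \ref{Cor1} the exact exponent in (c) is $r\mu(1/2)$, so (c) implies (a).
\end{pf}

\begin{example}\label{ex}
Let $r=2$ and $\btau=(\theta,1)$ with $0\le\theta\le1$. Evaluating \eqref{lambda} at the vertices of the regions \eqref{adm}, we find that $\lambda_2(\bsig;\btau)$ is the largest of the numbers
\[
0,\quad\tfrac12-\sigma_2,\quad\theta(1-\sigma_1-\sigma_2),\quad
\theta(\tfrac12-\sigma_1)+\tfrac12-\sigma_2,\quad\tfrac32-\theta-\sigma_1-\sigma_2.
\]
Hence $\lambda_2=0$ if and only if
\[
\sigma_2\ge\tfrac12\qquad\text{and}\qquad\sigma_1+\sigma_2\ge\max\{1,\tfrac32-\theta\}.
\]
For $\theta=0$ we recover the line $\sigma_1+\sigma_2=3/2$ of Matsumoto and Tsumura. For $\theta\ge1/2$ we recover the line $\sigma_1+\sigma_2=1$, which passes through the point considered by Nakamura and Pa\'nkowski. Similarly $\lambda_2((1/2,1/2);(1,\theta))=\max\{0,1/2-\theta\}$. This exceeds $1/3$ when $\theta<1/6$, in agreement with \cite{KTZ}.

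For general $r\ge2$ and $\bsig=(1/2,\ldots,1/2)$, it follows from \eqref{centre} and \eqref{sup} that the Lindel\"of hypothesis implies $\zeta_r(\bs)\ll T^\eps$ on $\mathcal{R}$ whenever $\max\tau_j\le2\min\tau_j$. The constant $2$ cannot be increased. Indeed, let $\btau=(\theta,1,\ldots,1)$ with $0<\theta<1/2$. The division $\{1,2\},\{3\},\ldots,\{r\}$ with all $\alpha_k=1$ gives $\mu_r\ge\lambda_r\ge1/2-\theta>0$, unconditionally.
\end{example}

\end{document}
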